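\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newenvironment{reminder}[1]{\bigskip\noindent{\bf Reminder of #1. }\em}{\smallskip}

\newcommand{\THR}{\mathsf{THR}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\THRTHR}{\THR\circ\THR}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\ENP}{\mathsf{E}^{\mathsf{NP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}

\title{Lower Bounds for Inner Product against Depth-Two Threshold Circuits\\ with Large Weights on Both Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been open for three decades whether inner product mod $2$ has small $\THRTHR$ circuits. Exponential lower bounds are known when one of the two layers has small weights. With unrestricted weights, to our knowledge, only a linear bound on the number of gates was known. We prove the following unconditional lower bounds for inner product. In each of them the top gate has arbitrary real weights.
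\begin{itemize}
\item \textbf{Unrestricted Circuits.} Every $\THRTHR$ circuit needs $\Omega(n^{7/6}/\log n)$ gates and $n^{13/6-o(1)}$ wires.
\item \textbf{Floating-Point Weights.} If the bottom weights have constant-length mantissas and \emph{unbounded} exponents, then $2^{\Omega(n)}$ gates are needed. If each bottom weight has at most $\log n/(\log\log n)^3$ nonzero binary digits, in arbitrary positions, then $2^{n^{1-o(1)}}$ gates are needed.
\item \textbf{Lexicographic Gates.} If each bottom gate is decided by the first nonzero entry in an arbitrarily long list of affine forms with polynomially bounded integer coefficients, then $2^{\Omega(n/\log n)}$ gates are needed.
\end{itemize}
Small circuits of the last two kinds can have exponential sign-rank, so the sign-rank method does not apply to them directly. We prove two structure lemmas, which show that their bottom gates become \emph{exactly} low-rank on a large rectangle.

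We do not obtain a super-polynomial lower bound for unrestricted $\THRTHR$ circuits. One would follow from an $\omega(\log^2 n)$ improvement in the exponent of our trade-off for lexicographic gates.
\end{abstract}

\section{Introduction}

How many threshold gates does it take to compute $\IP_n(x,y)=\sum_{i=1}^n x_iy_i \bmod 2$ in depth two? In depth three, $O(n)$ gates suffice~\cite{HMPST93}. In depth two, exponentially many are needed if the top gate has small weights~\cite{HMPST93,Nis93}, or if the bottom gates do~\cite{For02,FKLMSS01}. Without such assumptions, the best bounds we are aware of are $\Omega(n)$ gates~\cite{GT93,ROS94} and $\Omega(n^{3/2})$ wires, the latter inherited from parity~\cite{IPS97}.

Chen~\cite{Che18} proposed two routes to super-polynomial $\THRTHR$ lower bounds. The first uses faster algorithms and yields a hard function in $\mathsf{NEXP}$. The second could yield an explicit hard function. It starts from his structure lemma, which hashes the bottom gates modulo a random prime, and so replaces a $\THRTHR$ circuit by a random $\THR\circ\MAJ$ circuit with one-sided error. The difficulty is that hashing $s$ gates down to error $\eps$ costs rank at least about $s/\eps$, while the known sign-rank argument for rank $r$ tolerates error only about $1/r$.

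This paper pursues explicit lower bounds, by arguments that introduce no error at all.

\subsection{Our Results}

\subsubsection*{A Super-Linear Lower Bound for Unrestricted Circuits}

Our first theorem makes no assumption on the weights.

\begin{theo}\label{thm:general}
Every $\THRTHR$ circuit computing $\IP_n$ has $\Omega(n^{7/6}/\log n)$ gates. For every $\eps>0$ and all sufficiently large $n$, it has at least $n^{13/6-\eps}$ wires.
\end{theo}

In particular, inner product needs polynomially more threshold gates in depth two than in depth three. Larger exponents are known for other functions; see Section~\ref{sec:related}.

\subsubsection*{Exponential Lower Bounds with Large Weights on Both Layers}

The theorem of Forster et al.~\cite{FKLMSS01} limits the \emph{magnitude} of the bottom weights. We allow any magnitude and limit only the \emph{precision}, in either of two ways.

A threshold gate is \emph{$\mu$-sparse} if each of its weights is a sum of at most $\mu$ numbers $\pm2^e$, where the exponents $e\ge0$ are arbitrary integers. Its threshold is unrestricted. After scaling, this covers floating-point weights with $\mu$-bit mantissas.

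\begin{theo}\label{thm:sparse}
Let $1\le\mu\le\log n$. If $\IP_n$ is a threshold function of $s$ gates that are $\mu$-sparse, then
\[
\log s\ \ge\ n/2^{O(\mu\log^2(2\mu))}.
\]
In particular, $s\ge2^{\Omega(n)}$ for constant $\mu$, and $s\ge 2^{n^{1-o(1)}}$ for $\mu\le\log n/(\log\log n)^3$.
\end{theo}

A \emph{$p$-bit lexicographic gate} is given by a list $L_1,\dots,L_k$ of affine forms, of any length, in which the variables have integer coefficients of absolute value at most $2^p$. Its output is any function of the index and value of the first nonzero form, and is a fixed bit if all forms vanish. The main example outputs the sign of the first nonzero form. This is the threshold gate $[\sum_i B^{k-i}L_i\ge0]$ for large $B$. A conjunction of linear equations is another example.

\begin{theo}\label{thm:lex}
If $\IP_n$ is a threshold function of $s$ gates that are $p$-bit lexicographic, then $s\ge2^{\Omega(n/(p+\log n))}$.
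\end{theo}

The comparison of two binary numbers is both $1$-sparse and $1$-bit lexicographic, and an equality test is a difference of two comparisons. So both circuit classes contain decision lists of equalities. Chattopadhyay and Mande~\cite{CM18} showed that such a list, of linear size, can have sign-rank $2^{\Omega(n^{1/4})}$. Thus neither class is contained in $\THR\circ\MAJ$, nor in its subclass $\MAJ\circ\THR$~\cite{GHR92}.

\subsubsection*{Two Structure Lemmas for Bottom Gates}

We use the following random restriction $\rho$. Each index $i\in[n]$ is \emph{live} independently with probability $1/100$, and $I$ is the set of live indices. For each $i\notin I$, both $x_i$ and $y_i$ are fixed to uniformly random bits. We view a function of $(x,y)$ as a matrix with rows $x$ and columns $y$.

\begin{defi}
A function $g:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ is \emph{$\lambda$-tame} if there is a real matrix $\tilde g$ of rank at most $2^{n/1000}$ with the following property. With probability at least $1-2^{-\lambda}$ over $\rho$, there are sets $X,Y\subseteq\{0,1\}^I$, each of density at least $1-2^{-\lambda}$, such that $g|_\rho=\tilde g|_\rho$ at \emph{every} point of $X\times Y$.
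\end{defi}

\begin{lemma}[Structure Lemma I]\label{lm:I}
Every $p$-bit lexicographic gate is $\lambda$-tame with $\lambda=\Omega(n/(p+\log n))-O(1)$.
\end{lemma}

\begin{lemma}[Structure Lemma II]\label{lm:II}
For $1\le\mu\le\log n$, every $\mu$-sparse threshold gate is $\lambda$-tame with $\lambda=n/2^{O(\mu\log^2(2\mu))}$.
\end{lemma}

The exponential lower bounds use only tameness (Theorem~\ref{thm:tame}). So a circuit may mix the two kinds of gates, together with arbitrary gates of rank at most $2^{n/1000}$.

\subsubsection*{What Remains Open}

These results fall short of a super-polynomial lower bound for all of $\THRTHR$. The structure lemmas do not cover gates whose weights look like random $n$-bit integers. The next proposition quantifies the gap. We do not claim that our method can close it.

\begin{prop}\label{prop:gap}
For $1\le p\le n$, every size-$s$ $\THRTHR$ circuit on $2n$ inputs is a threshold function of $s\cdot2^{O(n\log^2n/p)}$ gates that are $p$-bit lexicographic. Hence, if the bound in Theorem~\ref{thm:lex} can be improved to $2^{\omega(n\log^2n/p)}$ for some $p=p(n)\le n$, then $\IP_n$ has no polynomial-size $\THRTHR$ circuits.
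\end{prop}

\subsection{Related Works}\label{sec:related}

\paragraph*{Unrestricted Depth-Two Circuits.}
Kane and Williams~\cite{KW16} proved $\widetilde\Omega(n^{3/2})$ gate and $\widetilde\Omega(n^{5/2})$ wire lower bounds for Andreev's function. For a function in $\ENP$, Chen, Tal and Wang~\cite{CTW26} proved an $n^{2.5-\eps}$ gate lower bound, and Nag~\cite{Nag26} proved a near-cubic wire lower bound.

Theorem~\ref{thm:general} follows the plan of~\cite{KW16}: the Littlewood--Offord lemma shows that few gates matter locally, and a counting argument shows that many must. Andreev's function exposes $n$ bits of information on a subcube of dimension $\log n$, where inner product exposes only $O(\log n)$ bits. We therefore work with a family of about $n$ parallel subcubes of constant dimension. Counting the patterns of gates near their thresholds is also used by Tomar~\cite{Tom26}, for a modular top gate over restricted threshold gates.

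\paragraph*{Exponential Lower Bounds.}
Theorems~\ref{thm:sparse} and~\ref{thm:lex} end with Forster's theorem~\cite{For02}, applied as in~\cite{FKLMSS01}; the new steps are the structure lemmas. Tomar~\cite{Tom26} gives exponential lower bounds for \emph{exact} linear combinations of arbitrary threshold gates, conditional on a theorem about the asymptotic spectrum of tensors. Those bounds do not cover a threshold gate at the top.

\section{Preliminaries}

Logarithms are base $2$, and $n$ is sufficiently large throughout. We write $e_j$ for the $j$-th unit vector and $1_T$ for the indicator vector of a set $T$.

\subsection{Circuit Classes}

A $\THR$ gate computes $[a\cdot z\ge t]$ for a real vector $a$ and a real $t$. An exact threshold gate computes $[a\cdot z=t]$. A $\MAJ$ gate is a $\THR$ gate with polynomially bounded integer weights. The size of a depth-two circuit is its number of bottom gates. An input wired directly to the top gate counts as a bottom gate; this adds at most $2n$ to the size.

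Suppose $\IP_n$ is a threshold function of gates $g_1,\dots,g_s$. After a small shift of the top threshold, there are reals $w_0,\dots,w_s$ such that
\begin{equation}\label{eq:F}
F=w_0+\sum_{i=1}^sw_ig_i\qquad\text{satisfies}\qquad(-1)^{x\cdot y}F(x,y)>0\quad\text{for all }x,y .
\end{equation}

\subsection{Known Tools}

\begin{prop}\label{prop:tools}
The following hold.
\begin{enumerate}
\item \emph{(Forster~\cite{For02}.)} Let $X,Y\subseteq\{0,1\}^m$. A real matrix $F$ with $(-1)^{x\cdot y}F(x,y)>0$ on $X\times Y$ has rank at least $\sqrt{|X||Y|/2^m}$.
\item \emph{(Littlewood--Offord, Erd\H{o}s~\cite{Erd45}.)} Suppose $h$ entries of $a$ have absolute value at least $\tau>0$. For a uniform Boolean vector $z$, the probability that $a\cdot z$ lies in a given interval of length $L\tau$ is at most $(L+1)/\sqrt h$.
\item \emph{(See~\cite{OD14}.)} Flipping a uniform coordinate of a uniform input changes the value of an $n$-variable threshold function with probability at most $1/\sqrt n$.
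\item \emph{(Talagrand~\cite{Tal95}.)} There are constants $C,c>0$ such that for every real matrix $A$ of operator norm at most $1$, every vector $v$, every $u\ge0$, and a uniform $\pm1$ vector $z$,
\[
\Pr\Big[\,\big|\,\|Az-v\|_2-(\|A\|_F^2+\|v\|_2^2)^{1/2}\big|\ge u\Big]\le Ce^{-cu^2}.
\]
\item \emph{(Non-adjacent form~\cite{Rei60}.)} An integer that is a sum of $\mu$ signed powers of two can be written as $\sum_{e\ge0}d_e2^e$ with $d_e\in\{0,\pm1\}$, where at most $\mu$ digits are nonzero and no two consecutive digits are nonzero.
\item \emph{(\cite{HP10,BHPS10}.)} A threshold gate on $2n$ inputs is a sum of $\poly(n)$ exact threshold gates, whose weights and thresholds are integers of $O(n\log n)$ bits.
\end{enumerate}
\end{prop}

Item (4) is the concentration of the convex $1$-Lipschitz function $z\mapsto\|Az-v\|_2$, centered at its root mean square. Its use for the distance from a random vector to a subspace is familiar from the work of Tao and Vu~\cite{TV06}.

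\section{Structure Lemmas for Bottom Gates}

In both proofs, $\tilde g$ keeps only the most significant part of the gate. We then find a rectangle on which the rest is never consulted. Ranks are bounded by counting distinct rows: if a matrix is a function of some linear forms in $(x,y)$, then row $x$ is determined by the $x$-parts of those forms.

\subsection{Proof for Structure Lemma I}

We first show that an affine subspace of large codimension misses almost all rows and columns of the restricted matrix.

\begin{lemma}\label{lm:avoid}
Let $V\subseteq\mathbb R^{2n}$ be an affine subspace of codimension $q\ge1$. With probability $1-O(2^{-\Omega(q)})$ over $\rho$, there are $X,Y\subseteq\{0,1\}^I$ of density $1-O(2^{-\Omega(q)})$ such that no point of $X\times Y$, completed by $\rho$, lies in $V$.
\end{lemma}
\begin{proof}
Pass to $\pm1$ coordinates, and write $V=\{z:Pz=v\}$ for an orthogonal projection $P$ of rank $q$. Let $\pi_i\in[0,2]$ be the sum of the squared lengths of the columns of $P$ belonging to $x_i$ and $y_i$. Then $\sum_i\pi_i=q$, so $\sum_{i\in I}\pi_i$ has mean $q/100$. By the Chernoff bound, it is at most $q/25$ except with probability $2^{-\Omega(q)}$. Fix such an $I$.

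Split the columns of $P$ into matrices $A_0,A_1,A_2$, belonging to the fixed variables, the live $x$-variables and the live $y$-variables. All three have operator norm at most $1$, and
\[
\|A_0\|_F\ge0.9\sqrt q,\qquad\|A_1\|_F,\ \|A_2\|_F\le0.2\sqrt q .
\]
By Proposition~\ref{prop:tools}~(4), the fixed values $z_0$ satisfy $\|A_0z_0-v\|_2\ge0.8\sqrt q$ except with probability $O(2^{-\Omega(q)})$. By the same item, the sets
\[
X=\{x:\|A_1x\|_2\le0.3\sqrt q\},\qquad Y=\{y:\|A_2y\|_2\le0.3\sqrt q\}
\]
have density $1-O(2^{-\Omega(q)})$. On $X\times Y$, the triangle inequality gives $\|Pz-v\|_2\ge0.2\sqrt q>0$.
\end{proof}

\begin{reminder}{Lemma~\ref{lm:I}}
Every $p$-bit lexicographic gate is $\lambda$-tame with $\lambda=\Omega(n/(p+\log n))-O(1)$.
\end{reminder}
\begin{proof}
Let $q=\lfloor n/(1000\log(2^pn+1))\rfloor$. We may assume $q\ge1$, since every gate is $0$-tame. Let $g$ have forms $L_1,\dots,L_k$, and let $V_j\subseteq\mathbb R^{2n}$ be the common zero set of $L_1,\dots,L_j$. Choose the least $j$ such that $V_j$ is empty or has codimension $q$. If there is no such index, take $j=k$.

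Each equation raises the codimension by at most one. So in all cases the linear parts of $L_1,\dots,L_j$ span a space of dimension at most $q$. Choose a basis from among these linear parts. The $x$-part of each takes at most $2^pn+1$ values on $\{0,1\}^n$. Hence every function of $L_1,\dots,L_j$ has rank at most $(2^pn+1)^q\le2^{n/1000}$.

If $V_j$ is empty or $j=k$, then $g$ itself is such a function, and we take $\tilde g=g$. Otherwise let $\tilde g$ equal $g$ outside $V_j$ and $0$ on $V_j$. This is a function of $L_1,\dots,L_j$, because outside $V_j$ the first nonzero form is among them. Now apply Lemma~\ref{lm:avoid} to $V_j$.
\end{proof}

\subsection{Proof for Structure Lemma II}

Sparse gates can have carries between digit positions, so a near-tie no longer forces many linear equations. We show that it forces many \emph{local} conditions instead.

\begin{reminder}{Lemma~\ref{lm:II}}
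For $1\le\mu\le\log n$, every $\mu$-sparse threshold gate is $\lambda$-tame with $\lambda=n/2^{O(\mu\log^2(2\mu))}$.
\end{reminder}
\begin{proof}
Let $g(z)=[a\cdot z\ge t]$ with $z=(x,y)$. Write each weight in non-adjacent form, so that
\[
a\cdot z=\sum_e2^eL_e(z),
\]
where $L_e$ has coefficients in $\{0,\pm1\}$. Let $N_e$ be the number of nonzero coefficients of $L_e$, with $N_e=0$ for $e<0$. Then $\sum_eN_e\le2\mu n$. Call position $e$ \emph{used} if $N_e>0$.

\paragraph*{The low-rank part.}
Let $K=\lceil C_0\log(2\mu)\rceil$ for a large absolute constant $C_0$, and let $D=\lfloor n/K\rfloor$. The $x$-part of $L_e$ takes at most $N_e+1$ values. By the AM--GM inequality, a function of at most $D$ of the forms $L_e$ has rank at most
\[
(1+2\mu n/D)^D\le(1+4\mu K)^{n/K}\le2^{n/1000}.
\]
If at most $D$ positions are used, take $\tilde g=g$. Otherwise let $e^*$ be the $D$-th highest used position, and put $\tilde g=[\sum_{e\ge e^*}2^eL_e\ge t]$. Then
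\begin{equation}\label{eq:tie}
g(z)\ne\tilde g(z)\quad\Longrightarrow\quad|a\cdot z-t|\le\sum_{e<e^*}2^eN_e\le\mu n2^{e^*}.
\end{equation}

\paragraph*{Light positions.}
Let $\Lambda=16\mu K$. Call $e$ \emph{light} if $\sum_{e-r<f\le e}N_f\le\Lambda r$ for every integer $r\ge1$.

At most $2\mu n/\Lambda=n/(8K)$ positions are not light. To see this, take the highest such position and a violating interval ending there, and repeat below that interval. The resulting intervals are disjoint and cover all positions that are not light. Each contains more than $\Lambda$ nonzero digits per position on average.

Call $e$ \emph{good} if it is used, light, and satisfies $2^e\ge10\mu n2^{e^*}$. The number of good positions is at least
\[
D-n/(8K)-\lceil\log(10\mu n)\rceil\ge n/(4K).
\]

\paragraph*{A local condition at each good position.}
Fix $r=O(\log\Lambda)$ with $\Lambda(r+2)2^{1-r}\le1/10$. For a good position $e$, let
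\[
R_e(z)=\sum_{e-r<f\le e}2^fL_f(z).
\]
Let $J_e$ be the set of $i\in[n]$ such that the weight of $x_i$ or $y_i$ has a nonzero digit in $(e-r,e]$. Then $R_e$ depends only on the pairs $(x_i,y_i)$ with $i\in J_e$, and $|J_e|\le J:=\Lambda r$.

Lightness gives $N_{e-u}\le\Lambda(u+1)$. So the positions below the window contribute at most
\[
\sum_{u\ge r}2^{e-u}\Lambda(u+1)=\Lambda(r+2)2^{e+1-r}\le2^e/10
\]
in absolute value to $a\cdot z$. The positions above $e$ contribute a multiple of $2^{e+1}$. Together with~\eqref{eq:tie}, this shows
\begin{equation}\label{eq:local}
g(z)\ne\tilde g(z)\quad\Longrightarrow\quad\operatorname{dist}\big(R_e(z)-t,\ 2^{e+1}\mathbb Z\big)\le2^e/5 .
\end{equation}

Since $e$ is used, some variable has a nonzero digit there. By non-adjacency, its coefficient in $R_e$ is within $2^{e-2}+2^{e-4}+\cdots=2^e/3$ of $\pm2^e$. That coefficient is therefore at distance at least $\frac23\cdot2^e$ from $2^{e+1}\mathbb Z$. As $\frac23>\frac25$, the right side of~\eqref{eq:local} cannot hold at two points that differ only in this variable. So there is an assignment $\alpha_e$ to the pairs indexed by $J_e$ that forces $g=\tilde g$.

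\paragraph*{Many independent chances.}
Each index $i$ lies in at most $2\mu r$ of the sets $J_e$. So each $J_e$ meets at most $2\mu rJ$ of them, and we can greedily choose $n/(8K\mu rJ)$ good positions whose sets are pairwise disjoint.

For each chosen position, independently, $\rho$ fixes the pairs in $J_e$ to $\alpha_e$ with probability at least $(0.99/4)^J\ge5^{-J}$. If this happens even once, then $g|_\rho=\tilde g|_\rho$ everywhere. The failure probability is at most
\[
\exp\big(-5^{-J}n/(8K\mu rJ)\big).
\]
Since $J=O(\mu\log^2(2\mu))$, the lemma follows.
\end{proof}

\section{Tame Bottom Gates Imply Exponential Lower Bounds}

\begin{theo}\label{thm:tame}
If $\IP_n$ is a threshold function of $s$ gates that are $\lambda$-tame, then $s\ge\min(2^{\lambda-1},2^{n/1000})$.
\end{theo}
\begin{proof}
Suppose $s<2^{\lambda-1}$. With probability more than $1/2$, the restriction $\rho$ succeeds for all gates. With probability at least $1/2$, we have $m:=|I|\ge n/200$. Fix a restriction with both properties. Intersecting the sets supplied for the individual gates gives $X,Y\subseteq\{0,1\}^I$, each of density at least $1/2$.

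On $X\times Y$, the function $F$ of~\eqref{eq:F} equals $w_0+\sum_iw_i\tilde g_i$, so it has rank at most $1+s2^{n/1000}$. The restriction of $\IP_n$ is $\IP_m$ or its negation. By Proposition~\ref{prop:tools}~(1),
\[
1+s2^{n/1000}\ge2^{m/2-1}\ge2^{n/400-1},
\]
and hence $s\ge2^{n/1000}$.
\end{proof}

Theorems~\ref{thm:sparse} and~\ref{thm:lex} follow from Lemmas~\ref{lm:II} and~\ref{lm:I}, respectively. The additive constants in the exponents are absorbed whenever the stated exponents are large; for bounded exponents the statements say only $s=\Omega(1)$.

We next prove the reduction from unrestricted circuits.

\begin{reminder}{Proposition~\ref{prop:gap}}
For $1\le p\le n$, every size-$s$ $\THRTHR$ circuit on $2n$ inputs is a threshold function of $s\cdot2^{O(n\log^2n/p)}$ gates that are $p$-bit lexicographic.
\end{reminder}
\begin{proof}
We enumerate carries, as Chen~\cite{Che18} does for the top gate. By Proposition~\ref{prop:tools}~(6), it suffices to write an exact threshold gate $[a\cdot z=t]$ with $O(n\log n)$-bit integers as a sum of lexicographic gates.

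Expand all numbers in base $2^p$ with signed digits. This gives $a\cdot z-t=\sum_{i<k}2^{pi}M_i(z)$, where $k=O(n\log n/p)$ and all coefficients of the affine forms $M_i$ have absolute value below $2^p$. The sum vanishes exactly when there are integers $c_0,\dots,c_k$ with $c_0=c_k=0$ and
\[
M_i(z)+c_i=2^pc_{i+1}\qquad\text{for all }i<k .
\]
Such integers are unique, and $|c_i|\le2n+1$ by induction. So the gate is a sum of at most $(4n+3)^k$ conjunctions of equations, each of which is a $p$-bit lexicographic gate.
\end{proof}

For the last sentence of Proposition~\ref{prop:gap}, the improved bound would give $\log s=\omega(n\log^2n/p)$, which is $\omega(\log^2n)$.

\section{Unrestricted Circuits for Inner Product Have Super-Linear Size}

In this section we prove Theorem~\ref{thm:general}. Fix a constant $k\ge1$. For $x,y\in\{0,1\}^n$, a set $S\subseteq[n]$ of size $k$, and $j\notin S$, define the $k$-th order difference of a function $G$ by
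\[
\Delta_jG=\sum_{T\subseteq S}(-1)^{|T|}\,G(x,\ y\oplus e_j\oplus1_T).
\]
Call a bottom gate $g$ \emph{active} at $(x,y,S)$ if $\Delta_jg\ne0$ for some $j\notin S$. We show that each gate is rarely active, although the active gates must encode almost all of $x$.

\begin{lemma}\label{lm:rare}
Let $g$ be a threshold gate with $d$ nonzero weights on $y$. For every $x$, and for uniform $y$ and $S$,
\[
\Pr[g\text{ is active}]\le\min\big(O_k(n^{-1/6}),\ (d/n)^k\big).
\]
\end{lemma}
\begin{proof}
An active gate depends on $y_i$ for every $i\in S$. This gives the second bound.

For the first, write $g=[a\cdot x+b\cdot y\ge t]$. Let $H$ consist of $h=\lceil n^{1/3}\rceil$ indices with the largest values of $|b_j|$, and let $\tau=\min_{j\in H}|b_j|$. If $g$ is active, one of three events occurs.
\begin{enumerate}
\item \emph{$S$ meets $H$.} This has probability at most $kh/n$.

\item \emph{$S$ misses $H$, and $\Delta_jg\ne0$ for some $j\notin H\cup S$.} Then flipping at most $k+1$ variables, each of weight at most $\tau$ in absolute value, changes $g$. So $\tau>0$ and $|a\cdot x+b\cdot y-t|\le(k+1)\tau$. This condition does not involve $j$. By Proposition~\ref{prop:tools}~(2), it has probability at most $(2k+3)/\sqrt h$.

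\item \emph{$\Delta_jg\ne0$ for some $j\in H\setminus S$.} List $S$ in random order as $i_1,\dots,i_k$. Then flipping coordinate $i_1$ changes $g$ at one of the $h2^{k-1}$ points $y\oplus e_j\oplus1_T$ with $j\in H$ and $T\subseteq\{i_2,\dots,i_k\}$. Each of these points is uniform and independent of $i_1$. By Proposition~\ref{prop:tools}~(3), the event has probability at most $h2^{k-1}/\sqrt n$.
\end{enumerate}
All three probabilities are $O_k(n^{-1/6})$.
\end{proof}

\begin{lemma}\label{lm:many}
In a size-$s$ $\THRTHR$ circuit for $\IP_n$, the expected number of active gates at a uniform $(x,y,S)$ is $\Omega_k(n/\log(sn))$.
\end{lemma}
\begin{proof}
Let $\alpha$ be this expectation, and let $X_S$ be the set of $x$ with $x_i=1$ for all $i\in S$. The event $x\in X_S$ has probability $2^{-k}$. So we can fix $y$ and $S$ such that the average number of active gates over $x\in X_S$ is at most $2^k\alpha$. By Markov's inequality, at least $2^{n-k-1}$ strings $x\in X_S$ have at most $A=2^{k+1}\alpha$ active gates.

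Let $Q$ be the set of points $y\oplus e_j\oplus1_T$ with $j\notin S$ and $T\subseteq S$. The \emph{record} of $x$ lists the active gates $g$, each with the values of $g(x,\cdot)$ on $Q$. For a fixed gate $[a\cdot x+b\cdot y'\ge t]$, these values come from comparing the single number $a\cdot x$ with $|Q|\le2^kn$ fixed numbers. So they have at most $2^kn+1$ possibilities. Hence there are at most $(1+s(2^kn+1))^A$ records with at most $A$ active gates.

We claim that a record belongs to at most two strings of $X_S$. With $F$ as in~\eqref{eq:F}, we have $\Delta_jF=\sum_iw_i\Delta_jg_i$. Inactive gates contribute zero, so the record determines $\Delta_jF$ for every $j\notin S$. On the other hand, for $x\in X_S$ every summand $(-1)^{|T|}F(x,y\oplus e_j\oplus1_T)$ is nonzero and has sign
\[
(-1)^{|T|}(-1)^{x\cdot y+x_j+|T|}=(-1)^{x\cdot y+x_j}.
\]
So the record determines $x\cdot y+x_j\bmod2$ for every $j\notin S$. Together with the one bit $x\cdot y\bmod2$, this determines $x$, proving the claim.

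It follows that $2^{n-k-2}\le(1+s(2^kn+1))^A$, which gives the lemma.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:general}}
Every $\THRTHR$ circuit computing $\IP_n$ has $\Omega(n^{7/6}/\log n)$ gates. For every $\eps>0$ and all sufficiently large $n$, it has at least $n^{13/6-\eps}$ wires.
\end{reminder}
\begin{proof}
We may assume $s\le n^3$, since each bottom gate has a wire to the top gate. With $k=1$, Lemmas~\ref{lm:rare} and~\ref{lm:many} give $s\cdot O(n^{-1/6})\ge\Omega(n/\log n)$. This is the gate bound.

For the wire bound, take $k=\lceil6/\eps\rceil$. The gates of fan-in at most $n^{1-\eps/2}$ contribute at most $n^3\cdot n^{-\eps k/2}\le1$ to the expected number of active gates. By the same two lemmas, $\Omega_\eps(n^{7/6}/\log n)$ gates have fan-in greater than $n^{1-\eps/2}$. For large $n$, these gates have at least $n^{13/6-\eps}$ wires.
\end{proof}

\end{document}
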